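\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\SI}{\Sigma_{\mathtt i}}
\newcommand{\SO}{\Sigma_{\mathtt o}}
\newcommand{\SUM}{\mathsf{Sum}}
\newcommand{\AVG}{\mathsf{Avg}}
\newcommand{\DSUM}{\mathsf{Dsum}}
\newcommand{\best}{\mathsf{bestVal}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathbb Z}

\title{Approximate Synthesis from Weighted Specifications:\\
A Dichotomy for Discounted Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the synthesis of transducers from specifications given by
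deterministic weighted automata over finite words. Approximate synthesis asks
for a transducer whose value on every input is within a given distance of the
best possible value. Filiot, L\"oding and Winter proved it decidable for
discounted sum with a factor of the form $1/n$, and left all other factors open.
We show that the problem is \textsc{ExpTime}-complete for every factor $1/n$ and
undecidable for every other rational factor. For the average measure we show
that it is Ackermann-complete. We also solve best-value synthesis for discounted
sum in polynomial time, and reduce strict threshold synthesis to ordinary
discounted-sum games. The undecidability proof uses the growth of denominators
in a non-integral base to build timers, and simulates counter machines with them.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subparagraph{Quantitative synthesis.}
A reactive system answers each input symbol with an output symbol, without
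knowing the inputs still to come. A weighted specification $S$ gives a value to
each finite interaction. Filiot, L\"oding and Winter~\cite{FLW} considered three
requirements on such a system. Its value should meet a threshold, or equal the
best value achievable on the same input, or fall short of that best value by at
most $r$. These give \emph{threshold}, \emph{best-value} and \emph{approximate}
synthesis. Their main result is a table of bounds for the three problems when
$S$ is a deterministic automaton with the sum, average or discounted-sum measure.

\subparagraph{The open cases.}
The largest gaps in that table concern approximate synthesis. For discounted sum
it was solved only for factors $\lambda=1/n$, in \textsc{ExpTime} for non-strict
and in \textsc{NExpTime} for strict thresholds. Decidability for any other factor
was left open. For average it was shown to be decidable and
\textsc{ExpTime}-hard. In addition, strict threshold synthesis for discounted sum
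was placed in \textsc{NP}, and best-value synthesis in
$\textsc{NP}\cap\textsc{coNP}$.

\subparagraph{Contributions.}
Our main result (Theorem~\ref{thm:dsum}) settles approximate synthesis for every
rational discount factor:
\begin{quote}
\emph{For a fixed rational $0<\lambda<1$, approximate synthesis is
\textsc{ExpTime}-complete if $1/\lambda$ is an integer, and undecidable
otherwise.}
\end{quote}
This holds for strict and non-strict thresholds. Undecidability already holds
for total domains and a fixed threshold, and it persists if the system may use
infinite memory. We also determine the complexity for average and improve the
two other bounds mentioned above; see Table~\ref{tab}.

\begin{table}[t]
\centering\small
\caption{Complexity of the synthesis problems. Boxed entries are proved here.
The others are from \cite{FLW}, which builds on \cite{AKL,FJLPR}. MPG and DSG
mean that the problem reduces in polynomial time to solving mean-payoff and
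discounted-sum games, and lies in $\textsc{NP}\cap\textsc{coNP}$.}\label{tab}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{r|c|c|c|c}
 & $\SUM$ & $\AVG$ & $\DSUM$, $\lambda=1/n$ & $\DSUM$, other $\lambda$\\\hline
strict threshold & MPG & MPG & \fbox{DSG} & \fbox{DSG}\\
non-strict threshold & MPG & MPG & DSG & DSG\\
best-value & \textsc{PTime} & \textsc{PTime} & \fbox{\textsc{PTime}} & \fbox{\textsc{PTime}}\\
approximate ($<$, $\le$) & \textsc{ExpTime}-c & \fbox{\textsc{Ack}-c} &
\fbox{\textsc{ExpTime}-c} & \fbox{undecidable}
\end{tabular}
\end{table}

\subparagraph{Monitored games and timers.}
All our lower bounds go through games in which a nondeterministic weighted
automaton watches the play. After rescaling, the value of one of its runs is a
register with updates $z\mapsto\beta z+d$, where $\beta=a/b>1$ and $d$ is an
integer. Suppose that $b\ge2$. The least positive value that $n$ updates can
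produce from $0$ is $b^{1-n}$. If the register is then only multiplied by
$\beta$, this value needs about $n\log b/\log\beta$ steps to exceed $1$. So the
register is a timer whose delay is proportional to the time spent charging it.
One player could charge it badly, so both players charge a copy, and together
the two copies fix the delay exactly. Finitely many timers suffice to simulate a
counter machine.

\subparagraph{Related works.}
Approximate synthesis is a form of regret determinization. This was solved for
sum automata in~\cite{FJLPR}. Hunter, P\'erez and Raskin~\cite{HPR} studied it
for discounted sum over infinite words, where they related the general case to
open problems on discounted-sum automata and solved a gap version. Universality
of such automata with a non-integral factor is still open~\cite{Bok}, and the
undecidability result of Boker and Hefetz for containment~\cite{BHef} needs
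several discount factors in one automaton. Our proof uses a single factor, but
it needs both players, so it does not settle universality.

We borrow several ingredients. Rescaled differences of run values, called gaps,
are used in~\cite{BH}. The growth of their denominators underlies the
decidability results of~\cite{BHO}. The digits in Lemma~\ref{lem:digits} are
extracted as in rational base number systems~\cite{AFS}. Checking a player's
claims by hidden runs is familiar from~\cite{DDGRT}, and the lower bound for
average in~\cite{FLW} also uses the first output to confine the system to one
branch of the specification. Our result for average rests on P\'erez's analysis
of energy games with imperfect information~\cite{Per}.

Best-value synthesis corresponds to deciding history-determinism, for which
Boker and Lehtinen~\cite{BL} also obtain $\textsc{NP}\cap\textsc{coNP}$ in the
discounted case. Recent preprints give much faster algorithms for mean-payoff and
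related games~\cite{Com,SF}. We do not use them, and we state the threshold
results as reductions so that such algorithms carry over. A polynomial algorithm
for discounted-sum games would also give Theorem~\ref{thm:best} through the
reduction of~\cite{FLW}. Our proof needs only linear programming.

\section{Preliminaries}\label{sec:prelims}

\subparagraph{Weighted specifications.}
We follow~\cite{FLW}. A specification $S$ is given by a deterministic, possibly
incomplete, automaton $\A$ with integer weights. It alternately reads an input
letter from $\SI$ and an output letter from $\SO$. Its states are split
accordingly into input and output states, and the initial and final states are
input states. A run with weights $j_1,\dots,j_m$ has the values
\[
\SUM=\sum_i j_i,\qquad \AVG=\frac1m\sum_i j_i,\qquad \DSUM=\sum_i\lambda^i j_i ,
\]
where $0<\lambda<1$ is rational. The empty run has value $0$. For
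$u\in\SI^*$ and $v\in\SO^*$ of equal length, $u\otimes v$ is their interleaving.
The number $S(u\otimes v)$ is the value of the accepting run on this word, or
$-\infty$ if there is none. We put $\best_S(u)=\max_v S(u\otimes v)$ and
$\dom(S)=\{u\mid\best_S(u)>-\infty\}$. Numbers are written in binary.

\subparagraph{Quantitative synthesis problems.}
A \emph{strategy} $\sigma\colon\SI^+\to\SO$ produces an output word $\sigma[u]$
on each input $u$, letter by letter. Its \emph{regret} on $u\in\dom(S)$ is
$\best_S(u)-S(u\otimes\sigma[u])$. A \emph{transducer} is a possibly incomplete
Mealy machine with final states. It is a \emph{Boolean realizer} if it accepts
exactly $\dom(S)$ and its output $\sigma[u]$ satisfies
$S(u\otimes\sigma[u])>-\infty$ on that set. The three problems ask for a Boolean
realizer such that, for all $u\in\dom(S)$,
\begin{itemize}
\item the value is $>\nu$, or $\ge\nu$ (\emph{threshold synthesis});
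\item the regret is $0$ (\emph{best-value synthesis});
\item the regret is $<r$, or $\le r$ (\emph{approximate synthesis}).
\end{itemize}

\subparagraph{Domain-safe automata.}
For a state $q$, let $L(q)$ be the set of input words that label, together with
some outputs, a run from $q$ to a final state. An automaton is
\emph{domain-safe} if it is trim and $L(q)=L(q')$ for each output transition
from $q$ to $q'$. By \cite[Theorem~2]{FLW}, in polynomial time one can either
detect that $\A$ has no Boolean realizer, or compute a domain-safe sub-automaton
with the same domain and the same Boolean realizers.

\subparagraph{Games with imperfect information.}
Such a game is played on a finite graph whose edges carry actions and whose
vertices are partitioned into observations. Eve picks an action, Adam picks an
edge with that action, and Eve learns only the observation of the new vertex. In
a \emph{safety} game she must avoid a set of vertices. In an \emph{energy} game
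the edges have integer weights, and she must keep their sum plus a given initial
credit $c_0\ge0$ non-negative. Deciding whether she wins is
\textsc{ExpTime}-complete for safety~\cite{BD}. For energy it is complete for the
class \textsc{Ack} of problems solvable in Ackermannian time~\cite{Per}. In both
cases she can win with finite memory if she can win at all~\cite{DDGRT}.

\section{Critical prefix games and monitored games}\label{sec:games}

This section contains the results on games. Full proofs are in
Appendix~\ref{app:games}.

\subparagraph{Critical prefix games.}
A \emph{critical prefix game}~\cite{FLW} is a turn-based game of perfect
information on a finite weighted graph without dead ends, with a set $C$ of
critical vertices. Eve wins if every prefix of the play that ends in $C$ has
discounted sum $>\nu$ (strict case) or $\ge\nu$ (non-strict case).

\begin{theorem}\label{thm:critical}
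The strict problem is in $\textsc{NP}\cap\textsc{coNP}$ and is polynomial-time
Turing reducible to the non-strict one. If all vertices belong to Adam, both
problems are in \textsc{PTime}. The factor $\lambda$ may be part of the input.
\end{theorem}

\begin{proof}[Proof sketch]
The values of the vertices are the unique solution of a system of equations.
They determine the winner unless the initial value is $\nu$. In that case a
safety game on the value-preserving edges remains.
\end{proof}

\subparagraph{Monitored games.}
A \emph{monitored game} consists of finite alphabets $\Gamma_\exists$,
$\Gamma_\forall$ and a \emph{monitor} $\N$. This is a nondeterministic automaton
over $\Gamma_\exists\times\Gamma_\forall$ with integer weights, whose initial
state is not final. In step $i=1,2,\dots$, Eve picks $\eta_i\in\Gamma_\exists$,
then Adam picks $\alpha_i\in\Gamma_\forall$, and $\N$ reads $(\eta_i,\alpha_i)$.
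Both players see all letters. In \emph{base} $\beta\ge1$, the \emph{level} of a
run from the initial state with weights $w_1,\dots,w_n$ is
$\sum_i\beta^{n-i}w_i$. Thus a transition of weight $w$ turns level $\ell$ into
$\beta\ell+w$. We use two winning conditions, which need not cover all cases.
\begin{itemize}
\item \emph{Eve wins with bound $H\in\mathbb N$} if she has a finite-memory
strategy such that, on each finite play compatible with it, all runs have level
at most $H$ and all accepting runs have negative level.
\item \emph{Adam wins} if each strategy of Eve, with any amount of memory, is
compatible with a finite play that has an accepting run of positive level.
\end{itemize}

\begin{lemma}\label{lem:embed}
Let $V=\DSUM$ and $\beta=\lambda^{-2}=a/b$ in lowest terms, or let $V=\AVG$ and
$\beta=b=1$. Take $H\in\mathbb N$ and a monitored game in base $\beta$ with
weights of absolute value at most $W$. Put $P=\lceil\beta H\rceil+W+1$ and
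$r=bP$. One can compute in polynomial time a $V$-specification $S$ with
$\dom(S)=\SI^*$ such that:
\begin{enumerate}
\item if Eve wins with bound $H$, some transducer has regret $<r$ on all inputs;
\item if Adam wins, every strategy has regret $>r$ on some input.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof sketch]
One branch of $S$ runs the monitor with a bonus of exactly $r$. The system is
confined to another branch, in which it outputs Eve's letters. The input must
repeat these letters, so that the monitor can read them. A wrong repetition
earns the system a reward that outweighs every run of the monitor.
\end{proof}

\subparagraph{Timer machines.}
For the rest of this section, fix $\beta=a/b>1$ in lowest terms with $b\ge2$, and put
\[
\kappa=\frac{\log b}{\log\beta},\qquad K=\kappa+1,\qquad
f(n)=\lfloor\kappa(n-1)\rfloor+1\quad(n\ge1).
\]
The function $f$ is non-decreasing and $|f(n)-\kappa n|\le K$. Since $\beta^m$ is
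not an integer for $m\ge1$, we have
\begin{equation}\label{eq:f}
\beta^m b^{1-n}<1\ \text{ for }1\le m<f(n),\qquad \beta^{f(n)}b^{1-n}>1 .
\end{equation}
Call integers $d_1,\dots,d_n$ \emph{admissible} if $|d_i|\le ab$ for all $i$ and
$d_1$ is coprime to $b$. They define the values $z_0=0$ and $z_i=\beta z_{i-1}+d_i$.

\begin{lemma}\label{lem:digits}
Let $n\ge1$. Every admissible sequence of length $n$ has $|z_n|\ge b^{1-n}$. Some
admissible sequence has $z_n=b^{1-n}$ and $|z_i|\le ab$ for all $i$.
\end{lemma}

\begin{example}
For $\beta=3/2$, the digits $-1,0,1,2$ give the values
$-1,-\frac32,-\frac54,\frac18$. The last value first exceeds $1$ after $f(4)=6$
further multiplications by $\beta$.
\end{example}

A \emph{timer machine} has a deterministic finite control, with an accepting and
a rejecting halting state, and finitely many timers. Each timer is \emph{idle},
\emph{charging} or \emph{running}. This status is recorded in the control state,
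and is idle at first. At each time $t=1,2,\dots$, the control learns which running
timers \emph{ring}, and these become idle. Depending on its state and on this set,
it then changes state, \emph{starts} some idle timers, which become charging, and
\emph{releases} some timers started earlier, which become running. A transition
is specified for every set of running timers. A timer started at time $s$ and
released at time $t>s$ rings at time
\[
s*t=t+f(t-s).
\]

\begin{lemma}\label{lem:counter}
From a deterministic two-counter machine $M$, started with zero counters, one can
compute a timer machine that accepts if $M$ accepts and rejects if $M$ rejects.
\end{lemma}

\begin{proof}[Proof sketch]
Three adjacent time intervals store the counters as logarithms of ratios of
lengths. Timers can stretch intervals by the factor $K$, and can reflect all
three into the future. The lengths grow geometrically, so the rounding errors
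have a small sum.
\end{proof}

\begin{theorem}\label{thm:timer}
From a timer machine $T$ one can compute a monitored game in base $\beta$, with
weights of absolute value at most $a^2+1$, such that Eve wins with bound
$a^2+ab+1$ if $T$ accepts, and Adam wins if $T$ rejects.
\end{theorem}

\begin{proof}[Proof sketch]
Each player charges one register per timer, and Eve announces the rings. Her own
register must stay inside $(-1,1)$ before a ring, so she cannot be late. Adam's
register must be outside $[-1,1]$ at the ring, so she cannot be early.
\end{proof}

\section{Synthesis problems}\label{sec:synthesis}

We now derive the boxed entries of Table~\ref{tab}. The remaining proofs are in
Appendix~\ref{app:synthesis}.

\subparagraph{Threshold synthesis problems.}
Threshold synthesis reduces in polynomial time to critical prefix games, and the
non-strict discounted games among these reduce to ordinary discounted-sum games
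\cite[proofs of Theorems~4 and~9]{FLW}. So Theorem~\ref{thm:critical} gives the
following.

\begin{corollary}
Strict threshold synthesis for $\DSUM$-specifications is in
$\textsc{NP}\cap\textsc{coNP}$, and is polynomial-time Turing reducible to
solving discounted-sum games.
\end{corollary}

\subparagraph{Best-value synthesis problems.}
Here the adversary can be replaced by a random source.

\begin{theorem}\label{thm:best}
Best-value synthesis for $\DSUM$-specifications is in \textsc{PTime}, even when
$\lambda$ is part of the input.
\end{theorem}

\begin{proof}[Proof sketch]
Draw the input from a distribution with support $\dom(S)$. If a best-value
realizer exists, then every strategy with maximal expected value is one. We
compute one such strategy and test it.
\end{proof}

\subparagraph{Approximate synthesis problems.}
The next two theorems hold for both strict and non-strict thresholds.

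\begin{theorem}\label{thm:dsum}
Fix a rational $0<\lambda<1$. Approximate synthesis for $\DSUM$-specifications
with factor $\lambda$ is
\begin{enumerate}
\item \textsc{ExpTime}-complete if $\lambda=1/n$ for an integer $n$, and the upper
bound also holds when $n$ is part of the input;
\item undecidable otherwise, even for specifications with domain $\SI^*$ and a
threshold $r$ that depends only on $\lambda$.
\end{enumerate}
Item~2 remains true if arbitrary strategies are allowed in place of transducers.
\end{theorem}

\begin{proof}[Proof of item~2]
The base $\beta=\lambda^{-2}$ is not an integer. Given a two-counter machine $M$,
apply Lemma~\ref{lem:counter}, Theorem~\ref{thm:timer} and Lemma~\ref{lem:embed}
in this order. We obtain a specification with domain $\SI^*$ and a threshold $r$
that depends only on $\lambda$. If $M$ accepts, some transducer has regret $<r$ on
all inputs. If $M$ rejects, every strategy has regret $>r$ on some input. An
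algorithm for any version of the problem would therefore separate the accepting
machines from the rejecting ones. Two-counter machines simulate Turing
machines~\cite{Min}, so these two sets are recursively inseparable.
\end{proof}

\begin{theorem}\label{thm:avg}
Approximate synthesis for $\AVG$-specifications is \textsc{Ack}-complete. In
particular, it is not primitive recursive. Hardness holds for specifications with
domain $\SI^*$.
\end{theorem}

\begin{proof}[Proof sketch]
The decision procedure of~\cite{FLW} is a reduction to energy games with imperfect
information. Lemma~\ref{lem:embed} gives a reduction in the other direction.
\end{proof}

Approximate synthesis reduces to regret determinization with the same measure and
threshold \cite[Lemma~10]{FLW}. Hence regret determinization of nondeterministic
automata over finite words is \textsc{Ack}-hard for $\AVG$, and undecidable for
$\DSUM$ with any fixed rational factor not of the form $1/n$.

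\subparagraph{Infinite words and Church synthesis.}
The approximate safety specification of~\cite{FLW} requires, of an infinite
interaction, that the regret be $<r$ (or $\le r$) on each prefix whose input is in
$\dom(S)$. For $\lambda=1/n$, its realizability is decidable and implies
realizability by a Mealy machine \cite[Theorem~14]{FLW}. Both statements fail for
all other factors.

\begin{corollary}\label{cor:church}
Fix a rational factor $\lambda$ not of the form $1/n$. Church synthesis for
approximate safety $\DSUM$-specifications is undecidable. Moreover, some of these
specifications are realizable, but not by a Mealy machine.
\end{corollary}

\section{Future work}

Our undecidability proof needs Adam to prevent timers from ringing early. It
would be interesting to know whether a single player can enforce exact delays,
since this could lead to undecidability of universality for discounted-sum
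automata. We have also not tried to keep the specifications small. For a fixed
factor, one may ask how many states are needed before approximate synthesis
becomes undecidable.

\appendix

\section{Proofs of Section~\ref{sec:games} (Critical prefix games and monitored games)}
\label{app:games}

\subsection{Proof of Theorem~\ref{thm:critical}}

\subparagraph{Values.}
Let $U$ be the set of vertices from which Adam can force a visit to $C$. Put
$\val(v)=+\infty$ outside $U$. Let $\opt(v)$ be the maximum (at Eve's vertices) or
the minimum (at Adam's) of $\lambda(w(v,v')+\val(v'))$ over the edges $(v,v')$.
On $U$, consider the equations
\[
\val(v)=\opt(v)\quad(v\notin C),\qquad \val(v)=\min\{0,\opt(v)\}\quad(v\in C).
\]
By the choice of $U$, the right-hand sides are finite. They define a
$\lambda$-contraction of $\mathbb R^U$, so there is a unique solution. Fixing the
terms that attain the minima and maxima gives a non-singular linear system. Hence
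the solution is rational and of polynomial size.

Call $v\in C$ a \emph{stop vertex} if $\val(v)=0$. We have $\val\le\opt$
everywhere, with equality at all vertices that are not stop vertices. For a path
$\pi$ from the initial vertex $v_0$ to $v$, put
$\Phi(\pi)=\DSUM(\pi)+\lambda^{|\pi|}\val(v)$. We make two observations.

(A) If Eve takes edges that attain $\opt$, then $\Phi$ never decreases. Moreover,
$\DSUM(\pi)\ge\Phi(\pi)$ whenever $\pi$ ends in $C$, with equality exactly at stop
vertices.

(B) If $\Phi(\pi)<\nu$, Adam can force a visit to $C$ with discounted sum $<\nu$.
He takes edges that attain $\opt$. Until a stop vertex is met, $\Phi$ does not
increase, so the play stays in $U$. At a stop vertex he has succeeded. If none is
met within $m$ steps, he forces a visit to $C$. The resulting discounted sum
differs from the value of $\Phi$ at the switch by $O(\lambda^m)$, so he succeeds
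for $m$ large enough.

Thus Eve wins the non-strict game iff $\val(v_0)\ge\nu$. She wins the strict game
if $\val(v_0)>\nu$, and loses it if $\val(v_0)<\nu$.

\subparagraph{The boundary case.}
Let $\val(v_0)=\nu$. Call an edge \emph{tight} if it leaves a non-stop vertex of
$U$ and attains $\opt$. Every non-stop vertex of $U$ has such an edge, and tight
edges preserve $\Phi$. We claim that Eve wins the strict game iff she can avoid
the stop vertices in the subgraph of tight edges.

Suppose that she can. While Adam takes tight edges, each visit to $C$ has
discounted sum $>\Phi=\nu$. Once he takes another edge, $\Phi>\nu$ and she wins
by~(A). Suppose that she cannot. Then Adam forces a stop vertex, where the
discounted sum is $\nu$, unless Eve first takes an edge that is not tight. In that
case $\Phi<\nu$ and he wins by~(B).

\subparagraph{Complexity.}
Given $\val$, the winner can thus be found in polynomial time. The vector $\val$
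can be guessed and checked against its equations, which gives
$\textsc{NP}\cap\textsc{coNP}$. Its entries are rationals of polynomial size, so
they can also be found by binary search with an oracle for the non-strict problem.
If Adam owns all vertices, $\val$ is the greatest solution on $U$ of the
inequalities $\val(v)\le\lambda(w(v,v')+\val(v'))$ for edges within $U$ and
$\val(v)\le0$ for $v\in C$. Linear programming computes it. \qed

\subsection{Proof of Lemma~\ref{lem:embed}}

\subparagraph{Construction.}
Let $\Delta$ be the set of transitions of $\N$. Take
$\SI=\Gamma_\exists\times\Gamma_\forall$ and
$\SO=\Gamma_\exists\uplus\Delta\uplus\{\mathit{go}\}$. The input states are an
initial state $\iota$, a state $\top$, the letters of $\Gamma_\exists$, and the
states of $\N$. All of them are final, except the non-final states of $\N$. On
input $\gamma$, an input state $s$ moves to the output state $(s,\gamma)$ with
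weight $0$. The output transitions are the following.
\begin{itemize}
\item From $(\iota,\gamma)$, each $\eta\in\Gamma_\exists$ leads to $\eta$ with
weight $0$. The letter $\mathit{go}$ leads to the initial state of $\N$, with
weight $\beta r=aP$ for $\DSUM$ and $2r$ for $\AVG$.
\item From $(\eta,(\eta,\alpha))$, each $\eta'\in\Gamma_\exists$ leads to $\eta'$
with weight $0$.
\item From $(\eta,(\eta',\alpha))$ with $\eta'\neq\eta$, and from $(\top,\gamma)$,
each letter of $\Gamma_\exists$ leads to $\top$ with weight $P$.
\item From $(q,\gamma)$ with $q$ a state of $\N$, each
$\tau=(q,\gamma,q')\in\Delta$ leads to $q'$. The weight is $w(\tau)$ for $\DSUM$
and $w(\tau)+2r$ for $\AVG$.
\end{itemize}
Runs that read $\mathit{go}$ form the \emph{monitor branch}, and the others form
the \emph{main branch}. The main branch accepts every input with every output
over $\Gamma_\exists$, so $\dom(S)=\SI^*$. Its values lie in $[0,r)$. Indeed, for
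$\AVG$ they are at most $P/2$, and for $\DSUM$ they are less than
$P/(\beta-1)\le bP$.

Consider an input $u_0u_1\dots u_n$. A run in the main branch has output weights
$0,p_1,\dots,p_n$ with $p_i\in\{0,P\}$. A run in the monitor branch follows a run
of $\N$ on $u_1\dots u_n$, with weights $w_1,\dots,w_n$. Put
$\ell_k=\sum_{i=1}^k\beta^{k-i}(w_i-p_i)$. Then
\begin{equation}\label{eq:diff}
(\text{value of the monitor run})-(\text{value of the main run})=r+c_n\ell_n ,
\end{equation}
where $c_n=\beta^{-(n+1)}$ for $\DSUM$ and $c_n=1/(2n+2)$ for $\AVG$.

\subparagraph{Item 1.}
The transducer follows Eve's strategy. It answers $u_0$ with her first letter
$\eta_1$, and $u_i=(\eta_i,\alpha_i)$ with her next letter $\eta_{i+1}$. Once the
first component of some $u_i$ differs from $\eta_i$, it outputs a fixed letter of
$\Gamma_\exists$ forever. Every run in the main branch exceeds its value by less
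than $r$. For an accepting run in the monitor branch, it suffices
by~\eqref{eq:diff} to show $\ell_n<0$.

If all letters $\eta_i$ are repeated correctly, then all $p_i$ are $0$. So
$\ell_n$ is the level of an accepting run on a play compatible with Eve's
strategy, and it is negative. Otherwise, let $u_k$ be the first wrong repetition.
Then $\ell_{k-1}\le H$, and $\ell_i\le\beta\ell_{i-1}+W-P$ for all $i\ge k$. As
$P>\beta H+W$, we get $\ell_i<0$ for all $i\ge k$.

\subparagraph{Item 2.}
Suppose that a strategy has regret at most $r$ on all inputs. Then all its runs
are accepting. Inputs of length one are in the domain and the initial state of
$\N$ is not final, so the strategy stays in the main branch. Fix $u_0$. By feeding
the strategy correct repetitions, we obtain a strategy for Eve. Some play
compatible with it has an accepting run of positive level. On the corresponding
input all $p_i$ are $0$, so the regret exceeds $r$ by~\eqref{eq:diff}. This is a
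contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:digits}}

For any integer digits we have
\begin{equation}\label{eq:mod}
b^{n-1}z_n=\sum_{i=1}^n d_i\,a^{n-i}b^{i-1}\equiv d_1a^{n-1}\pmod b .
\end{equation}
If $d_1$ is coprime to $b$, this integer is non-zero because $b\ge2$. This proves
the first claim.

For the second claim, work backwards from $z_n=b^{1-n}$. Let $i\ge2$, and suppose
that $z_i\in b^{1-i}\Z$ and $|z_i|\le ab$. Since $b$ is invertible modulo $a$,
there is $d_i\in\{0,\dots,a-1\}$ such that $a$ divides $b^{i-1}(z_i-d_i)$. Put
$z_{i-1}=(z_i-d_i)b/a$. Then $z_{i-1}\in b^{2-i}\Z$ and
$|z_{i-1}|\le b(b+1)\le ab$. In the end $z_1$ is an integer, and we put $d_1=z_1$.
By~\eqref{eq:mod} we have $d_1a^{n-1}\equiv1\pmod b$, so $d_1$ is coprime to $b$.
\qed

\subsection{Proof of Lemma~\ref{lem:counter}}

\subparagraph{Frames.}
A \emph{frame} consists of four times $e_0<e_1<e_2<e_3$. Its \emph{lengths} are
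$g_j=e_j-e_{j-1}$ for $j=1,2,3$. The time $s*t$ differs by at most $K$ from
$t+\kappa(t-s)=s+K(t-s)$. We use two kinds of operations.
\begin{itemize}
\item $\mathsf{stretch}_i$, for $i\in\{0,1,2\}$, replaces $e_j$ by $e_i*e_j$ for
all $j>i$. It multiplies the lengths $g_j$ with $j>i$ by $K$ and keeps the others.
\item $\mathsf{mirror}$ returns $(e_3,\;e_2*e_3,\;e_1*e_3,\;e_0*e_3)$. The new
lengths are $(\kappa g_3,\kappa g_2,\kappa g_1)$.
\end{itemize}
In both cases the new lengths are as stated up to an additive error of $2K$. A
stretch never decreases a length, because $f$ is non-decreasing.

\subparagraph{Rounds.}
Fix $h\ge1$ with $\omega=\kappa K^h\ge3$. A \emph{round} applies an optional first
operation, then $\mathsf{stretch}_0$ $h$ times, and then $\mathsf{mirror}$. A frame
encodes the real numbers
\[
X_1=\frac12+\log_K\frac{g_1}{\kappa g_2},\qquad
X_2=\frac12+\log_K\frac{g_3}{\kappa g_2}.
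\]
There are three types of rounds. Without errors, they would act as follows.
\begin{center}
\begin{tabular}{l|l|l|l}
type & first operation & new lengths & new $(X_1,X_2)$\\\hline
swap & none & $\omega\,(g_3,g_2,g_1)$ & $(X_2,X_1)$\\
inc & $\mathsf{stretch}_2$ & $\omega\,(Kg_3,g_2,g_1)$ & $(X_2+1,X_1)$\\
dec & $\mathsf{stretch}_1$ & $\omega\,(Kg_3,Kg_2,g_1)$ & $(X_2,X_1-1)$
\end{tabular}
\end{center}
A round has at most $h+2$ operations. So the true new lengths differ from those in
the table by at most a constant $D$ that depends only on $\beta$.

Let $L\ge D$ be a large constant. Choose an initial frame with all lengths at least
$L$ and $|X_1|,|X_2|\le1/8$. For this, take $g_2$ large and let $g_1=g_3$ be an
integer nearest to $\kappa K^{-1/2}g_2$. Since $3g-D\ge2g$ for $g\ge D$, each round
produces a frame and at least doubles the least length. After $i$ rounds, all
lengths are therefore at least $2^iL$. The next round has relative error at most
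$D/(3\cdot2^iL)$ in each length. It thus changes $X_1,X_2$ as in the table up to an
error $O(2^{-i}/L)$, with a constant depending only on $\beta$.

The maps in the last column are isometries for the maximum norm, so these errors
only add up. For $L$ large, their sum is at most $1/8$. Hence, after any sequence of
rounds, $(X_1,X_2)$ is within $1/4$ of the integer pair $(c_1,c_2)$ obtained from
$(0,0)$ by the exact maps.

\subparagraph{Zero tests.}
In each round we also compare $e_1*e_2=e_2+f(g_2)$ with $e_3=e_2+g_3$, in the frame
with which the round begins. We have $g_3=\kappa K^{X_2-1/2}g_2$. For $L$ large,
\begin{align*}
c_2\ge1&\ \Longrightarrow\ g_3\ge\kappa K^{1/4}g_2>\kappa g_2+K\ge f(g_2),\\
c_2=0&\ \Longrightarrow\ g_3\le\kappa K^{-1/4}g_2<\kappa g_2-K\le f(g_2).
\end{align*}
So the order of these two times tells whether $c_2=0$.

To simulate $M$, the control remembers the state of $M$ and which of its counters
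is in which position. Before an instruction, it brings the relevant counter into
the second position, using a swap round if necessary. An increment is then an inc
round. A test with decrement is a swap round, which tests the counter and moves it
to the first position, followed by a dec round if the counter was positive. The
control halts with the verdict of $M$.

\subparagraph{Implementation by timers.}
A round lasts from the first time $e_0$ of its initial frame to the first time
$e_0'$ of the resulting frame. Its type is chosen at time $e_0$. It evaluates at
most $3(h+2)+1$ expressions $s*t$ with $s<t$, and we give each its own timer. The
control starts this timer at $s$ and releases it at $t$. It recognizes these
moments, because each is either $e_0$ or the ring of a specific timer, which belongs
to this round or to the mirror of the previous one. The times of the very first
frame are constants, and the control finds them by counting.

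The time $e_0'$ is the last time of the frame obtained after all stretches.
Stretches only move times forward, so all timers used for stretches have rung by
then. The test timer has rung too, since $h\ge1$ gives
$e_1*e_2<e_0*e_3\le e_0'$. The control therefore knows the outcome of the test when
it chooses the next round. The three mirror timers are released at $e_0'$ and ring
before the next round ends. So two sets of timers, used in alternate rounds, are
enough. The constants $h$ and $L$ and the initial frame depend only on the fixed
$\beta$, so the construction is effective. \qed

\subsection{Proof of Theorem~\ref{thm:timer}}

\subparagraph{The game.}
Step $t$ of the game simulates time $t$ of $T$. Each timer $j$ that is not idle has
two registers, $x_j$ for Eve and $y_j$ for Adam. Both are set to $0$ when $j$ is
started. A step has three stages.
\begin{enumerate}
\item Eve may \emph{object}, naming a non-idle timer $j$ and a sign
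$\epsilon\in\{-1,1\}$. She then claims that $\epsilon\beta y_j>a^2+1$, and the
simulation ends. Otherwise she declares a set $R$ of running timers to ring.
\begin{itemize}
\item For each $j\in R$, she names a sign $\epsilon$ and claims that
$\epsilon\beta y_j>1$.
\item For each running $j\notin R$, she claims that $\beta x_j>-1$ and that
$-\beta x_j>-1$.
\end{itemize}
\item For each charging timer $j$, Eve picks a digit $d$ and then Adam picks a digit
$d'$, both integers in $[-ab,ab]$. The registers become $\beta x_j+d$ and
$\beta y_j+d'$. In the first step after the start of $j$, a digit that is not coprime
to $b$ is read as $1$. The registers of running timers outside $R$ are multiplied by
$\beta$, and those of timers in $R$ are discarded.
\item The control of $T$ makes its transition for the set $R$. If it halts, the
simulation ends.
\end{enumerate}
Eve's choices in a step form one letter of $\Gamma_\exists$, and Adam's form one
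letter of $\Gamma_\forall$. Components that refer to a timer with the wrong status
are ignored, so all letters are legal. No rule depends on the values of the
registers. A finite automaton can therefore keep track of the control state, the
digits and the claims.

\subparagraph{The monitor.}
The monitor runs this finite automaton with weight $0$. We call this run the
\emph{spine}. In a step in which $j$ is started, it may branch off the spine with
weight $0$, choosing a register $z\in\{x_j,y_j\}$ and a sign $\epsilon$. From then on
it also remembers this choice. Its weight is $-\epsilon$ times the digit added to
$z$ while $j$ is charging, and $0$ while $j$ is running. So its level is
$-\epsilon z$ after each step. This run has no continuation once $z$ is discarded.

There is a single final state, without outgoing transitions. It can be entered in
two ways.
\begin{itemize}
\item In a step in which Eve claims $\epsilon\beta z>c$, the run that follows
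$(z,\epsilon)$ may enter it with weight $c$. The resulting level is
$c-\epsilon\beta z$.
\item In a step in which the control rejects, the spine may enter it with weight
$1$. The resulting level is $1$.
\end{itemize}
No run continues after the simulation has ended. All weights have absolute value at
most $a^2+1$.

\subparagraph{Honest digits.}
Suppose that $T$ halts. Each time a timer is started in its run, let $n$ be the number
of steps until the timer is released, or until $T$ halts if that comes first. A player
uses \emph{honest digits} by playing, in these $n$ steps, the sequence given by the
second claim of Lemma~\ref{lem:digits}.

Assume that all sets $R$ declared so far agree with the run of $T$. Let $z$ be a
register of a timer that was charged for $n$ steps. Consider the start of the $m$-th
step after its release, where $1\le m\le f(n)$. By Lemma~\ref{lem:digits}, we have
$\beta|z|\ge\beta^mb^{1-n}$. If the digits were honest, then
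$\beta z=\beta^mb^{1-n}$. With~\eqref{eq:f}, we obtain three facts that hold at the
start of each step.
\begin{itemize}
\item[(a)] If a timer is due to ring in this step, both its registers satisfy
$\beta|z|>1$.
\item[(b)] If a timer is running and not due to ring, a register with honest digits
satisfies $0<\beta z<1$.
\item[(c)] A register with honest digits satisfies $|z|\le ab$.
\end{itemize}

\subparagraph{If $T$ accepts.}
Eve uses honest digits. She objects, with the sign of $y_j$, as soon as
$\beta|y_j|>a^2+1$ for some $j$. Otherwise she declares the true set of ringing
timers, with the signs of their registers $y_j$. By (a) and (b), all her claims are
true. The control never rejects, so all accepting runs have negative level. Her
registers are bounded by $ab$. Her objections keep Adam's registers bounded by
$a^2+1+ab$. So all levels are at most $a^2+ab+1$. The simulation lasts no longer than
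the run of $T$, so her strategy needs only finite memory.

\subparagraph{If $T$ rejects.}
Adam uses honest digits. If Eve never objects and always declares the true set, the
control rejects, and there is an accepting run of level $1$. Otherwise, consider the
first step in which she does something else.
\begin{itemize}
\item If she objects, then $\epsilon\beta y_j\le a^2<a^2+1$ by (c).
\item If she declares a timer $j$ that is not due, then $\epsilon\beta y_j<1$ by (b).
\item If she omits a timer $j$ that is due, then $\epsilon\beta x_j<-1$ for one of the
two signs by (a).
\end{itemize}
In each case she makes a claim $\epsilon\beta z>c$ while $\epsilon\beta z<c$. This
gives an accepting run of positive level. \qed

\section{Proofs of Section~\ref{sec:synthesis} (Synthesis problems)}
\label{app:synthesis}

\subsection{Proof of Theorem~\ref{thm:best}}

We may assume that $\dom(S)\neq\emptyset$ and that a Boolean realizer exists. Let
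$\A'$ be a domain-safe sub-automaton of $\A$ with the same domain and the same Boolean
realizers. Input transitions take left quotients of the languages $L(q)$ of $\A'$, and
output transitions preserve them. Hence every input state $q$ that $\A'$ reaches on
input $u$ satisfies $L(q)=u^{-1}\dom(S)$, whatever the outputs were. Since $\A'$ is
trim, $u$ alone determines whether $q$ is final and which letters can be read from $q$.

Turn $\A'$ into a Markov decision process. At output states, Eve picks a transition.
At an input state $q$, one option is drawn uniformly at random among the outgoing
transitions and, if $q$ is final, the option to stop. The payoff is the discounted sum
of the weights. Each $L(q)$ contains a word shorter than the number of states, so the
process stops with probability $1$. It stops after input $u$ with a probability $p(u)$
that does not depend on Eve's strategy, and $p(u)>0$ iff $u\in\dom(S)$. A strategy
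$\sigma$ in $\A'$ thus has expected payoff
\[
J(\sigma)=\sum_{u\in\dom(S)}p(u)\,S(u\otimes\sigma[u]).
\]
Discounted Markov decision processes have a positional strategy $\sigma^*$ that is
optimal among all strategies, and linear programming finds one in polynomial
time~\cite[Chapter~6]{Put}. With the final states of $\A'$, it is a Boolean realizer.

Suppose that $\tau$ is a best-value realizer. It is a Boolean realizer, so it stays in
$\A'$. Therefore
\[
\sum_u p(u)\,\best_S(u)=J(\tau)\le J(\sigma^*)=\sum_u p(u)\,S(u\otimes\sigma^*[u]).
\]
Each term on the right is at most the corresponding term on the left, and all $p(u)$
are positive. So $\sigma^*$ is a best-value realizer too.

It remains to test $\sigma^*$. Form the product graph whose paths consist of the run of
$\sigma^*$ and an arbitrary run of $\A$ on the same input. The weight of an edge is the
weight in the first run minus the weight in the second. A vertex is critical if the
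second run is in a final state. Send dead ends to a non-critical sink, and give all
vertices to Adam. Then $\sigma^*$ is a best-value realizer iff Eve wins this critical
prefix game for the threshold $\ge0$. By Theorem~\ref{thm:critical}, this is decidable
in polynomial time. \qed

\subsection{Proof of Theorem~\ref{thm:dsum}, item 1}

\subparagraph{Upper bound.}
Let $\lambda=1/n$ with $n\ge2$. We may assume that $\dom(S)\ne\emptyset$ and that $\A$
is trim, with state set $Q$ and weights of absolute value at most $W$. Let $d$ be the
denominator of $r$. We define a safety game in which Adam picks inputs and Eve picks
outputs.

After $u\otimes v$, the position is a pair $(p,g)$. Here $p$ is the state that $\A$
reaches on $u\otimes v$, or $\bot$ if there is no run. The partial function $g$ is
defined on the input states reachable with input $u$ and some output. For $p\ne\bot$,
its values are
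\[
g(q)=n^{2|u|}\,(r+D_v-D_q)\in\tfrac1d\Z ,
\]
where $D_v$ is the discounted sum of the run on $u\otimes v$, and $D_q$ is the largest
discounted sum of a run to $q$ with input $u$. For $p=\bot$ we keep only the domain of
$g$. Suppose that Eve's next two transitions have weights $j_1,j_2$. The new value at
$q'$ is the minimum of
\[
n^2g(q)+n(j_1-j_1')+(j_2-j_2')
\]
over the two-step paths from some $q$ to $q'$ that read the current input letter, with
weights $j_1',j_2'$. If $g(q)>2W$, this expression exceeds $2W(n^2-n-1)\ge2W$. So we can
replace all values above $2W$ by $+\infty$, consistently with the updates.

A position is \emph{bad} if one of the following holds:
\begin{itemize}
\item $p=\bot$ and the domain of $g$ is not empty;
\item $g(q)<-2W$ for some $q$;
\item $g$ is defined on a final state $q$, and either $p$ is not final or $g(q)<0$
(in the strict case, $g(q)\le0$).
\end{itemize}
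The third case says exactly that the requirement fails on $u$. In the first two cases,
Adam can make it fail on an extension of $u$, by following a path from a state $q$ in
the domain of $g$ to a final state. In the second case this works because the remaining
weights change $r+D_v-D_q$ by at most
$n^{-2|u|}\sum_{i\ge1}2Wn^{-i}\le2Wn^{-2|u|}$.

So a strategy meets the requirement iff it avoids the bad positions. There are at most
$(|Q|+1)(4Wd+3)^{|Q|}$ other positions, so the game can be solved in exponential time. A
positional winning strategy is a transducer. With the positions whose $p$ is final as
final states, it accepts exactly $\dom(S)$.

\subparagraph{Lower bound.}
Take a safety game with imperfect information, and assume that its initial vertex is
safe. Let $\Gamma_\exists$ be the set of actions and $\Gamma_\forall$ the set of
observations. The states of the monitor are the vertices. On the letter $(\eta,o)$, it
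follows any $\eta$-edge that ends in $o$. The unsafe vertices are final. Transitions into
them have weight $1$, and all others have weight $0$.

If Eve wins the safety game, she wins it with finite memory, and no run on a compatible
play visits an unsafe vertex. So she wins the monitored game with bound $0$. Otherwise,
each of her strategies allows a run to an unsafe vertex. This run has positive level, so
Adam wins. Lemma~\ref{lem:embed} now gives \textsc{ExpTime}-hardness for each fixed $n$
and both kinds of threshold. \qed

\subsection{Proof of Theorem~\ref{thm:avg}}

The proofs of \cite[Theorems~8 and~13]{FLW} reduce approximate synthesis for $\AVG$, in
polynomial time, to energy games with imperfect information and a given initial credit.
These are in \textsc{Ack}~\cite{Per}.

Conversely, take such a game with credit $c_0$. Define the alphabets and the transitions
of a monitor as in the previous lower bound, giving an edge of weight $w$ the weight
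$-2w$. All these states are final. Add a fresh non-final initial state. It copies the
transitions of the initial vertex, with weights decreased by $2c_0+1$. In base $1$, a
non-empty run along a path with total weight $e$ has level $-2(c_0+e)-1$. This is
negative if $c_0+e\ge0$, and positive otherwise.

If Eve wins the energy game, she wins it with finite memory, so she wins the monitored
game with bound $0$. Otherwise Adam wins the monitored game. Lemma~\ref{lem:embed} gives
\textsc{Ack}-hardness for both kinds of threshold. \qed

\subsection{Proof of Corollary~\ref{cor:church}}

The approximate safety specification is realizable iff some strategy has regret $<r$
(or $\le r$) on all of $\dom(S)$. This is undecidable by Theorem~\ref{thm:dsum}.

The instances realizable by a Mealy machine are recursively enumerable. Indeed, for a
given machine, whether its runs on $\dom(S)$ are accepting is a question about finite
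automata. Its regret can then be tested with the product graph from the proof of
Theorem~\ref{thm:best}, using the threshold $-r$. The instances realizable by no strategy
are also recursively enumerable. By K\"onig's lemma, an instance is of this kind iff, for
some $m$, no strategy meets the requirement on all inputs of length at most $m$. If every
realizable instance were realizable by a Mealy machine, these two sets would be
complementary, and realizability would be decidable. \qed

\end{document}
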